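\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\RR{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\U{\mathcal{U}}
\newcommand\B{\mathcal{B}}
\newcommand\M{\mathcal{M}}
\newcommand\LL{\mathcal{L}}
\newcommand\PP{\mathcal{P}}
\newcommand\G{\mathcal{G}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Generic reduction to dimension $k$ for maps strongly monotone
with respect to cones of rank $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Let $T$ be a $C^1$ map on a Banach space that is strongly monotone with respect to a cone of rank $k$ and has compact, strongly positive difference operators. For each compact invariant set $K$ we construct a $k$-dimensional $C^1$ manifold that tracks exponentially every orbit converging to $K$, except for orbits that start on finitely many Lipschitz graphs of codimension $k$. If $K$ is a global attractor, the non-exceptional points form the basin of a smaller attractor of dimension at most $k$. For $k=1$ we recover the generic convergence to cycles of Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak. For every $k$ the result covers periodically forced systems and strengthens the generic theorem of Feng, Wang and Wu for flows. The main step is to show that pseudo-orbits cannot lead from an ergodic measure with nonpositive $k$-Lyapunov exponent to one with positive exponent.

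\section{Introduction}

A cone of rank $k$ in a Banach space is a closed union of lines through the origin whose largest linear subspaces have dimension $k$ \cite{KLS,FO}. Such cones are preserved by cyclic feedback systems, by equations with discrete Lyapunov functionals, and by systems satisfying quadratic inequalities of the type studied by R.~A.~Smith \cite{Sm,San}. The guiding expectation is that a system preserving a cone of rank $k$ behaves, for most initial data, like a system of dimension $k$.

For a convex cone, where $k=1$, this is classical. Hirsch proved generic convergence for semiflows (see \cite{HS}). For smooth maps, Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak \cite{PT} proved generic convergence to cycles, and Hess and Pol\'a\v{c}ik \cite{HP} bounded the periods. See \cite{WY} for the $C^1$ case, Tak\'a\v{c} \cite{Ta} for the role of Lipschitz hypersurfaces, and Hirsch \cite{Hi} for chain transitive sets.

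For $k\ge2$ the generic theory has been developed in continuous time. Sanchez \cite{San} and Feng, Wang and Wu \cite{FWW1} studied pseudo-ordered orbits, those containing two distinct points whose difference lies in the cone. The starting point of this paper is the theorem of Feng, Wang and Wu \cite{FWW2} that generic orbits of a $C^{1,\alpha}$ flow on $\RR^n$ are pseudo-ordered or convergent. Wang, Yao and Zhang \cite{WYZ} proved a prevalent version. Limit sets of pseudo-ordered orbits were shown to be ordered in \cite{FWW3}, and Feng \cite{F1,F2} extended the generic theorem and this ordering property to strongly focusing semiflows on Banach spaces. These works compare an orbit with its own small time shifts, which is impossible for the Poincar\'e map of a periodically forced system.

Two other lines of work reduce the dimension under additional hypotheses. With a whole nested family of cones and a transversality condition, Tere\v{s}\v{c}\'ak \cite{Te} embedded limit sets of time-periodic systems in a Euclidean space; see \cite{CZZ} for an account, and for the Birkhoff center of semiflows. Inertial manifold theory \cite{Ze,An} combines one invariant cone with a \emph{squeezing property}, namely uniform decay of the differences that stay outside the cone. Monotonicity does not imply squeezing, and the attractor of a monotone system can have arbitrarily large dimension.

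We prove the expected reduction from a single cone, in discrete time and for every $k$. Let $X=W\oplus H$ be a real Banach space, with $\dim W=k\ge1$ and $H\neq\{0\}$ closed. Let $C\subset X$ be closed, with
\[
\RR C\subset C,\qquad W\setminus\{0\}\subset\Int C,\qquad H\cap C=\{0\}.
\]
In the usual terminology, $C$ is a complemented $k$-solid cone. A bounded operator $L$ is \emph{strongly positive} if $L(C\setminus\{0\})\subset\Int C$. Throughout, $\U\subset X$ is open and $T:\U\to\U$ satisfies:
\begin{itemize}
\item[\bf(H1)] If $x-y\in C\setminus\{0\}$, then $Tx-Ty\in\Int C$.
\item[\bf(H2)] On a neighborhood of the diagonal of $\U\times\U$ there is a norm-continuous family of compact, strongly positive operators $L(x,y)$ with $Tx-Ty=L(x,y)(x-y)$.
\end{itemize}
Thus $T$ is $C^1$, with $DT(x)=L(x,x)$. In $\RR^n$ strong positivity is an open condition, so (H2) says just that $T$ is $C^1$ with strongly positive derivative: take $L(x,y)=\int_0^1DT(y+s(x-y))\,ds$. In particular, the time-one maps of the flows in \cite{FWW2} satisfy (H1) and (H2), with $W$ and $H$ supplied by the Perron theorem of \cite{FO}. For evolution equations, $L(x,y)$ is the solution operator of the linear equation for the difference of two solutions. We do not assume that $T$ is injective, that $DT$ is H\"older continuous, or that $L(x,y)$ is uniformly focusing.

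Write $x\sim y$ if $x-y\in C$. A set is \emph{ordered} if $x\sim y$ for all its pairs, and \emph{unordered} if $x\not\sim y$ for all its pairs of distinct points. A \emph{Lipschitz graph of codimension $k$} is the graph of a Lipschitz map $H\to W$. For a compact invariant set $K=TK$, put
\[
\B(K)=\{x\in\U:\dist(T^nx,K)\to0\}.
\]

\medskip\noindent{\bf Theorem A. (Generic Reduction Theorem)} {\it Let $K$ be compact and invariant. There are a set $S\subset\B(K)$, a compact invariant set $\Lambda\subset K$ and an embedded $k$-dimensional $C^1$ manifold $\M\supset\Lambda$ (any of them possibly empty) with the following properties.
\begin{itemize}
\item[\rm(i)] $S$ is a finite union of unordered sets, and lies in finitely many Lipschitz graphs of codimension $k$.
\item[\rm(ii)] $\Lambda$ is a disjoint union of finitely many ordered compact sets, which $T$ permutes. Moreover, $T$ restricts to a diffeomorphism between two neighborhoods of $\Lambda$ in $\M$.
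\item[\rm(iii)] If $x\in\B(K)\setminus S$, then $\omega(x)\subset\Lambda$, and there are $n_0\ge0$ and a point $y$ whose forward orbit lies in $\M$ such that
\[
\norm{T^{n_0+n}x-T^ny}\le M_xe^{-cn}\qquad(n\ge0).
\]
The rate $c>0$ does not depend on $x$.
\end{itemize}}

The graphs in (i) are closed and nowhere dense, and each meets every translate of $W$ in one point. So (iii) holds on an open, dense and prevalent subset of any open set contained in $\B(K)$. In $\RR^n$ the exceptional set has Hausdorff dimension at most $n-k$.

\medskip\noindent{\bf Theorem B. (Generic Attractor Theorem)} {\it Suppose in addition that $\B(K)=\U$ and that $K$ attracts one of its neighborhoods uniformly. Then $S$ is closed in $\U$, and $\U\setminus S$ is the basin of an asymptotically stable compact invariant set $K^s\subset K$. The set $K^s$ is a finite union of ordered sets, each a Lipschitz graph over a bounded subset of $W$. In particular its upper box dimension is at most $k$.}

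\medskip\noindent{\bf Theorem C. (Order Dichotomy)} {\it Every chain transitive set, and in particular the limit set of every precompact orbit, is a disjoint union of finitely many compact sets that $T$ permutes cyclically and that are either all ordered or all unordered.}

\medskip
To our knowledge these statements are new for maps when $k\ge2$. For flows, the smooth manifold, the exponential tracking, the finitely many exceptional graphs and the attractor $K^s$ go beyond \cite{FWW2,WYZ,FWW3,F1,F2}. Both the dimension and the codimension are optimal (Remark~\ref{r:sharp}).

As in \cite{PT,FWW2}, we classify the dynamics by the sign of the $k$-Lyapunov exponent. The new ingredient is Theorem~\ref{t:nochain}. If $p$ is typical for a measure with positive exponent, the points that are ordered with $p$ and not too close to it form a trapping set for an iterate of $T$. If $q$ is typical for a measure with nonpositive exponent, so do the points that are ordered with $q$ or close to it. Suitably synchronized pseudo-orbits from $q$ to $p$ would therefore force both $p\sim q$ and $p\not\sim q$. It follows that $K$ has an attractor--repeller decomposition in the sense of Conley \cite{Co}, with squeezing on the attractor and expansion of ordered differences on the repeller.

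Section~2 collects facts about chains, and Section~3 proves the linear estimates. Section~4 contains the decomposition and the order structure. The manifold is built in Section~5 by the scheme of Bonatti and Crovisier \cite{BC}, adapted to noninvertible maps on Banach spaces. Section~6 completes the proofs, and Section~7 gives applications.

\section{Notations and Preliminary Results}

Let $\Pi$ be the projection onto $W$ along $H$. Note that $0\notin\Int C$. Fix $\eta\in(0,1)$ such that
\begin{equation}\label{e:eta}
v\in\Int C\quad\text{whenever } w\in W\text{ and }\norm{v-w}<\eta\norm w .
\end{equation}
We write $x_n=T^nx$ and $O(x)=\{x_n:n\ge0\}$, and use negative indices for a chosen backward orbit. Birkhoff sums are denoted by $S_nf(x)=\sum_{0\le j<n}f(x_j)$. The letters $M\ge1$ and $c>0$ denote constants that may change from line to line. Measures are Borel probability measures.

Let $K$ be compact and invariant. An \emph{$\eps$-chain} of length $l\ge1$ is a sequence $z^0,\dots,z^l$ in $K$ with $\norm{Tz^i-z^{i+1}}<\eps$. We write $x\rightsquigarrow y$ if there is an $\eps$-chain from $x$ to $y$ for every $\eps>0$. A nonempty compact invariant set is \emph{chain transitive} if this holds for any two of its points, with chains inside the set. Limit sets of precompact forward or backward orbits are chain transitive \cite{HSZ}. Hence so is the support of an ergodic measure.

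A compact set $U\subset K$ is \emph{$n$-trapping} if $T^nU$ lies in the interior of $U$ relative to $K$. It is \emph{trapping} if this holds for some $n\ge1$. The next lemma holds for any continuous surjection of a compact metric space, and will also be used for $T\times T$.

\begin{lemma}\label{l:trap}
Let $U\subset K$ be $n$-trapping.

{\rm(i)} For small $\eps$, every $\eps$-chain that starts in $U$ and has length divisible by $n$ ends in $U$.

{\rm(ii)} If $z\rightsquigarrow z$ for all $z\in K$, then $U$ is open in $K$, and $z\in U$ if and only if $T^nz\in U$.
\end{lemma}
\begin{proof}
Part (i) follows from uniform continuity. For (ii), suppose $T^nz\in U$. Then $T^{2n}z$ is interior to $U$, so $z^{2n}\in U$ for every sufficiently fine chain starting at $z$. Run $2n$ times through a fine chain from $z$ to itself. By (i), $z\in U$. Thus $U$ is the preimage under $T^n$ both of itself and of its relative interior.
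\end{proof}

\begin{lemma}\label{l:part}
Let $\Lambda$ be compact and invariant. Let $G\subset\Lambda\times\Lambda$ be open and closed, with $(x,y)\in G\Leftrightarrow(Tx,Ty)\in G$. Then $\Lambda$ is a disjoint union of finitely many compact pieces, permuted by $T$, such that $(x,y)\in G\Leftrightarrow(y,y)\in G$ whenever $x,y$ lie in the same piece.
\end{lemma}
\begin{proof}
By compactness, the section $G(x)=\{z:(x,z)\in G\}$ is a locally constant function of $x$. Take its level sets as pieces. Since $T\Lambda=\Lambda$, we have $G(Tx)=TG(x)$ and $G(x)=\Lambda\cap T^{-1}G(Tx)$. So $T$ permutes the pieces.
\end{proof}

If $T^m$ fixes each piece and a forward or backward orbit approaches $\Lambda$, then $x_{mn}$ approaches a single piece, because the pieces are a positive distance apart.

We also use a standard consequence of the weak compactness of empirical measures.

\begin{lemma}\label{l:erg}
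Let $f$ be continuous on $\U$, with $\int f\,d\mu>0$ for every invariant measure $\mu$ on the compact invariant set $K$. Then $S_nf\ge cn-M$ on $K$, and $S_nf(x)\to\infty$ for all $x\in\B(K)$.
\end{lemma}

\section{$k$-Exponential Separation and $k$-Lyapunov Exponents}

Let $\PP$ be the set of bounded projections $\pi$ of $X$ onto $W$ whose kernel does not meet $\Int C$. It contains $\Pi$. Applying \eqref{e:eta} with $w=\pi x$ and $v=\pi x-x$ gives $\norm\pi\le1/\eta$. The set $\PP$ is closed under pointwise convergence: if $\pi_i\to\pi$ and $\pi v=0$, then $v-\pi_iv\in\ker\pi_i$ tends to $v$. So $\PP$ is compact in that topology, by the Banach--Alaoglu theorem, and $(\pi,v)\mapsto\pi v$ is continuous on $\PP\times X$. For a bounded operator $P$, set
\[
\alpha(P)=\min\{\norm{\pi Pw}:\pi\in\PP,\ w\in W,\ \norm w=1\}.
\]
This is a Lipschitz function of $P$. If $P$ is strongly positive, then $\alpha(P)>0$, and
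\[
P^*\pi:=(\pi P|_W)^{-1}\pi P
\]
is an element of $\PP$ whose kernel meets $C$ only at $0$. For strongly positive $P$ and $Q$ we have $(QP)^*\pi=P^*Q^*\pi$ and
\begin{equation}\label{e:super}
\norm{\pi Pv}\ge\alpha(P)\norm{(P^*\pi)v},\qquad \alpha(QP)\ge\alpha(Q)\alpha(P).
\end{equation}

The next proposition is a form of the exponential separation theorem of Tere\v{s}\v{c}\'ak \cite{Te}. We give a direct proof, for arbitrary products.

\begin{prop}\label{p:lin}
Let $\LL$ be a compact set of compact, strongly positive operators, and let $Y\subset C\setminus\{0\}$ be compact. There are $\theta\in(0,1)$ and $M$ such that the following hold for all products $P=L_n\cdots L_1$ with $n\ge1$ and $L_j\in\LL$.

{\rm(i)} If $v\in Y$ and $\pi\in\PP$, then $\norm{(P^*\pi)v}\ge1/M$, and hence $\norm{\pi Pv}\ge\alpha(P)/M$.

{\rm(ii)} The vectors $Pv/\norm{Pv}$, $v\in Y$, lie in a compact subset of $C\setminus\{0\}$ independent of $P$.

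{\rm(iii)} If $v\in X$ and $Pv\notin\Int C$, then $\norm{Pv}\le M\theta^n\alpha(P)\norm v$.
\end{prop}
\begin{proof}
Fix $\pi_n\in\PP$ and put $\pi_{j-1}=L_j^*\pi_j$. For a vector $v$, write $v_j=L_j\cdots L_1v$, and similarly for other letters. With $a=\min_{\LL}\alpha>0$ we have $\norm{\pi_jv_j}\ge a\norm{\pi_{j-1}v_{j-1}}$.

(i) The function $\norm{(L^*\pi)v}$ is continuous and positive on the compact set $\LL\times\PP\times Y$, and $P^*\pi_n=L_1^*\pi_1$.

(ii) Let $Y_b$ be the set of unit vectors of $C$ in the closure of $\{Lu:L\in\LL,\norm u\le b\}$. It is compact. For $v\in C\setminus\{0\}$ and $j<n$, put $\rho_j=\norm{v_j}/\norm{\pi_jv_j}$. If $\rho_j\ge\rho_{j-1}/2$, then $\norm{v_j}\ge(a/2)\norm{v_{j-1}}$. In that case $v_j/\norm{v_j}\in Y_{2/a}$, and (i) for this set bounds $\rho_j$. So there is $R\ge2$, depending only on $\LL$, with
\begin{equation}\label{e:harnack}
\rho_j\le\tfrac12\max\{R,\rho_{j-1}\}\quad(1\le j<n).
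\end{equation}
Moreover,
\begin{equation}\label{e:lower}
\norm{v_j}\ge\eta\norm{\pi_jv_j}\ge\eta a\norm{v_{j-1}}/\rho_{j-1}\quad(1\le j\le n).
\end{equation}
For $v\in Y$, (i) bounds $\rho_0$, so \eqref{e:harnack} bounds all $\rho_j$. By \eqref{e:lower}, $v_n/\norm{v_n}$ lies in a fixed $Y_b$.

(iii) Let $C_j=\{u\in C:\norm u\le R\norm{\pi_ju}\}$. Suppose that $j+2<n$ and $0\ne u\in C_j$, and put $u'=L_{j+2}L_{j+1}u$. The estimates \eqref{e:harnack} and \eqref{e:lower}, applied from time $j$, give $\norm{u'}\le\frac R2\norm{\pi_{j+2}u'}$. They also place the direction of $L_{j+1}u$ in $Y_{R/(\eta a)}$, so the direction of $u'$ lies in a fixed compact subset of $\Int C$. Hence there is $\kappa\in(0,\eta)$, depending only on $\LL$, such that
\begin{equation}\label{e:ball}
\text{the closed ball of radius $\kappa\norm{u'}$ about $u'$ lies in } C_{j+2}\cap\Int C .
\end{equation}
After decreasing $\kappa$, the corresponding ball about any nonzero $w\in W$ lies in $C_0\cap\Int C$.

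Let $m$ be the largest even integer less than $n$. Take a unit vector $w\in W$, and $h\in\ker\pi_0$ with $h_m\ne0$. For even $j\le m$ put
\[
s_j=\sup\{s\ge0: w_j+th_j\in C_j\text{ for all }|t|\le s\}.
\]
Then $s_0\ge\kappa/\norm h$. Since $\pi_jh_j=0$, each vector $w_j+th_j$ with $|t|\le s_j$ has norm between $\eta\norm{\pi_jw_j}$ and $R\norm{\pi_jw_j}$. In particular $s_j\norm{h_j}\le R\norm{\pi_jw_j}$. By \eqref{e:ball},
\[
s_{j+2}\ge s_j+\kappa\eta\,\frac{\norm{\pi_{j+2}w_{j+2}}}{\norm{h_{j+2}}}\ge s_j+\frac{\kappa\eta}{R}\,s_{j+2}.
\]
With $\theta^2=1-\kappa\eta/R$ we obtain
\begin{equation}\label{e:h}
\norm{h_m}\le(R/\kappa)\theta^m\norm{\pi_mw_m}\norm h\le M\theta^n\norm{\pi_nPw}\norm h ,
\end{equation}
which is trivially true also if $h_m=0$.

Now let $Pv\notin\Int C$, so that $v_m\notin\Int C$. Write $v=w'+h$ with $w'=\pi_0v$. By \eqref{e:ball} and the sentence after it, $\kappa\norm{w'_m}\le\norm{h_m}$. Hence $\norm{Pv}\le M\norm{h_m}\le M\theta^n\norm{\pi_nPw}\norm v$. Minimize over $w$ and $\pi_n$.
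\end{proof}

For the rest of this section $K\subset\U$ is compact and $TK\subset K$. Define the continuous functions
\[
\psi_N(x)=\frac1N\log\alpha(DT^N(x)).
\]
They are bounded on $K$, uniformly in $N$. By \eqref{e:super}, for an invariant measure $\mu$ on $K$ the sequence $N\int\psi_N\,d\mu$ is superadditive. The \emph{$k$-Lyapunov exponent} of $\mu$ is
\[
\lambda_k(\mu)=\lim_{N\to\infty}\int\psi_N\,d\mu=\sup_N\int\psi_N\,d\mu .
\]
By bounded convergence, it is the average of the exponents of the ergodic components of $\mu$. We call an ergodic measure \emph{$k$-stable} if $\lambda_k\le0$, and \emph{$k$-unstable} otherwise.

The operators $L(x,y)$, for $x,y\in K$ within a fixed small distance, form a compact family $\LL$ to which Proposition~\ref{p:lin} applies. When $x_j$ and $y_j$ are that close for $0\le j<n$, we write
\[
P_n=L(x_{n-1},y_{n-1})\cdots L(x_0,y_0),\qquad\text{so that}\quad x_n-y_n=P_n(x-y).
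\]

\begin{lemma}\label{l:block}
There are $N_0\ge1$ and $\gamma>0$ with the following property. Put $\varphi=\psi_{N_0}-\gamma$, and let $\chi=\psi_N-\eps$ for any given $N\ge1$ and $\eps>0$. There are $\delta_0>0$ and $M$ such that, if $x,y\in K$ and $\norm{x_j-y_j}\le\delta_0$ for $0\le j<n$, then

{\rm(i)} $\alpha(P_n)\ge M^{-1}e^{S_n\chi(x)}$;

{\rm(ii)} $\norm{P_nv}\le Me^{S_n\varphi(x)}\norm v$ whenever $P_nv\notin\Int C$.
\end{lemma}
\begin{proof}
For small $\delta_0$, the product $Q$ of the $N$ factors starting at index $j$ satisfies $|\log\alpha(Q)-N\psi_N(x_j)|\le N\eps$. Cut $P_n$ into such blocks, starting at the indices in one residue class modulo $N$, and two short end pieces. Then \eqref{e:super} bounds $\log\alpha(P_n)$ from below by $N\sum\chi(x_j)-M$, the sum being over that class. Averaging over the $N$ classes gives (i).

For (ii), choose $N_0$ and $\gamma$ so that the constants of Proposition~\ref{p:lin}(iii) satisfy $M\theta^{N_0}\le e^{-2\gamma N_0}$. If $P_nv\notin\Int C$, then no intermediate image of $v$ lies in $\Int C$. For small $\delta_0$, the block of length $N_0$ starting at $j$ therefore multiplies the norm of the current vector by at most $e^{N_0\varphi(x_j)}$. Average as before.
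\end{proof}

The next two lemmas concern the nonlinear map. For $\delta>0$ put
\[
Y(\delta)=\{Tx-Ty: x,y\in K,\ x\sim y,\ \norm{Tx-Ty}\ge\delta\}.
\]
By (H1), this is a compact subset of $\Int C$.

\begin{lemma}\label{l:contr}
For each $s\ge0$ there is $\delta_1>0$ with the following property. If $x,y\in K$, $\norm{x-y}\le\delta_1$, $S_j\varphi(x)\le s$ for all $j\ge0$, and $x_n-y_n\notin\Int C$, then
$\norm{x_n-y_n}\le Me^{S_n\varphi(x)}\norm{x-y}$.
\end{lemma}
\begin{proof}
By (H1), $x_j-y_j\notin\Int C$ for $j\le n$. Take $\delta_1=\delta_0e^{-s}/M$ and apply Lemma~\ref{l:block}(ii) inductively.
\end{proof}

\begin{lemma}\label{l:sep}
For each $s\ge0$ there is $\delta_2>0$ such that for each $\delta>0$ there is $t$ with the following property. If $x,y\in K$, $x\sim y$, $\norm{x-y}\ge\delta$, $n\ge1$, and
\[
S_n\chi(x)\ge t,\qquad S_{n-j}\chi(x_j)\ge-s\quad(0\le j\le n),
\]
then $x_n-y_n\in Y(\delta_2)$.
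\end{lemma}
\begin{proof}
We need a lower bound on $\norm{x_n-y_n}$ that is independent of $\delta$. Suppose first that $\norm{x_j-y_j}\le\delta_0$ for all $j<n$. The possible differences $x-y$ form a compact subset of $C\setminus\{0\}$. So Proposition~\ref{p:lin}(i) and Lemma~\ref{l:block}(i) give $\norm{x_n-y_n}\ge c(\delta)e^t$, which exceeds $1$ for large $t$.

Otherwise let $j<n$ be the last index with $\norm{x_j-y_j}>\delta_0$. Then $x_{j+1}-y_{j+1}$ lies in the compact set $\{Tx'-Ty':x',y'\in K,\ x'\sim y',\ \norm{x'-y'}\ge\delta_0\}\subset\Int C$. The same two results, applied from time $j+1$, give $\norm{x_n-y_n}\ge ce^{-s}$ with $c$ independent of $\delta$.
\end{proof}

\section{$k$-Stability and Chains}

From now on $K$ is compact and invariant, and $\varphi=\psi_{N_0}-\gamma$ is as in Lemma~\ref{l:block}.

\begin{theorem}\label{t:nochain}
Let $\nu$ be a $k$-stable and $\mu$ a $k$-unstable ergodic measure on $K$. Then $q\rightsquigarrow p$ holds for no $q\in\supp\nu$ and $p\in\supp\mu$.
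\end{theorem}
\begin{proof}
\emph{Step 1. For $\nu$-almost every $q$, the set
\[
V_\delta(q)=\{y\in K: y\sim q\ \text{ or }\ \norm{y-q}\le\delta\}
\]
is trapping for all small $\delta$.}

Since $\int\varphi\,d\nu\le-\gamma$, almost every $q$ is recurrent and satisfies $S_n\varphi(q)\to-\infty$. Let $\delta\le\delta_1$, where $\delta_1$ corresponds to $s=\sup_jS_j\varphi(q)$ in Lemma~\ref{l:contr}. Let $y\in V_\delta(q)$. If $y_{n-1}\not\sim q_{n-1}$, then $y\not\sim q$, so $\norm{y-q}\le\delta$. The lemma and the uniform continuity of $T$ on $K$ then give $\norm{y_n-q_n}<\delta/2$, provided $n$ is large, uniformly in $y$. Thus for large $n$ and all $y\in V_\delta(q)$,
\[
\norm{y_n-q_n}<\delta/2\qquad\text{or}\qquad y_n-q_n\in Y(\delta/2).
\]
Choose such an $n$ with $\norm{q_n-q}$ smaller than $\delta/2$ and than the distance from $Y(\delta/2)$ to $X\setminus\Int C$. Then $\norm{y_n-q}<\delta$ or $y_n-q\in\Int C$. So $V_\delta(q)$ is $n$-trapping.

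\smallskip
\emph{Step 2. For $\mu$-almost every $p$, the set
\[
U_\delta(p)=\{y\in K: y\sim p\ \text{ and }\ \norm{y-p}\ge\delta\}
\]
is trapping for all small $\delta$.}

Choose $\chi=\psi_N-\eps$ with $\int\chi\,d\mu>0$. Lift $\mu$ to the natural extension, the space of two-sided orbits in $K$. Almost surely the backward sums $\sum_{j=1}^m\chi(p_{-j})$ tend to $+\infty$. So the sets on which all these sums are at least $-s$, for $s\in\mathbb N$, cover almost everything. By Poincar\'e recurrence to these sets and Birkhoff's theorem, almost every $p$ admits $s$ and times $n_i\to\infty$ with
\[
p_{n_i}\to p,\qquad S_{n_i}\chi(p)\to\infty,\qquad S_{n_i-j}\chi(p_j)\ge-s\quad(0\le j\le n_i).
\]
Take $\delta_2$ from Lemma~\ref{l:sep}, and let $\delta<\delta_2/2$. For large $i$, that lemma gives $y_{n_i}-p_{n_i}\in Y(\delta_2)$ for all $y\in U_\delta(p)$. Since $p_{n_i}\to p$, for large $i$ we get $y_{n_i}-p\in\Int C$ and $\norm{y_{n_i}-p}>\delta$ for all these $y$. So $U_\delta(p)$ is $n_i$-trapping.

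\smallskip
\emph{Step 3. Synchronization.}
Suppose the theorem fails. The supports are chain transitive, so $q\rightsquigarrow p$ for all $q\in\supp\nu$ and $p\in\supp\mu$. Let $Z_l$ be the set of pairs $(x,y)\in K\times K$ such that, for every $\eps>0$, some $\eps$-chain of length divisible by $l$ leads from $x$ to $y$. This set is closed and is mapped into itself by $T\times T$.

Distinct ergodic measures are mutually singular. So there are disjoint compact sets $R_\nu$ and $R_\mu$, consisting of points as in Steps 1 and 2 respectively, with $\nu(R_\nu)>\frac12$ and $\mu(R_\mu)>\frac12$. Choose $q'\in\supp\nu$ and $p'\in\supp\mu$ whose orbits visit $R_\nu$ and $R_\mu$, respectively, with asymptotic frequency greater than $\frac12$.

Fix $l$. Among finer and finer chains from $q'$ to $p'$, infinitely many have the same length modulo $l$. Appending a piece of the orbit of $p'$ shows that $(q',p'_j)\in Z_l$ for some $j\ge0$. The two frequencies add up to more than one, so there is $i$ with $q'_i\in R_\nu$ and $p'_{i+j}\in R_\mu$. Hence $Z_l\cap(R_\nu\times R_\mu)\neq\emptyset$. The sets $Z_{l!}$ decrease, so by compactness some $(q,p)\in R_\nu\times R_\mu$ belongs to every $Z_l$. Note that $p\ne q$.

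Take $\delta<\norm{p-q}$ small. Since $q\in V_\delta(q)$, Step 1 and Lemma~\ref{l:trap}(i) give $p\in V_\delta(q)$. Therefore $p\sim q$, and $q\in U_\delta(p)$. Now Step 2 and the same lemma give $p\in U_\delta(p)$, which is absurd.
\end{proof}

\begin{theorem}\label{t:pair}
There is a $1$-trapping set $\Omega\subset K$, possibly empty, such that the disjoint compact invariant sets
\[
K^s=\bigcap_{n\ge0}T^n\Omega,\qquad K^u=\{x\in K:O(x)\cap\Omega=\emptyset\}
\]
have the following properties.

{\rm(i)} $S_n\varphi\le M-cn$ on $K^s$.

{\rm(ii)} For some $\chi=\psi_N-\eps$ with $\eps>0$, we have $S_n\chi\ge cn-M$ on $K^u$ and $S_n\chi\to\infty$ on $\B(K^u)$.

{\rm(iii)} Every chain transitive subset of $K$ lies in $K^s$ or in $K^u$.
\end{theorem}
\begin{proof}
Let $\Omega_\delta$ be the closure of the set of endpoints of $\delta$-chains that start in the support of some $k$-stable ergodic measure. It contains all these supports. It is $1$-trapping, because it contains the $\delta/2$-neighborhood of $T\Omega_\delta$ in $K$.

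We claim that, for some $\delta$, every invariant measure on $\Omega_\delta$ has $\int\varphi<0$. Otherwise a weak limit gives an invariant measure on $\bigcap_\delta\Omega_\delta$ with $\int\psi_{N_0}\ge\gamma$. This measure has a $k$-unstable ergodic component $\mu$ carried by the same set. Fix $p\in\supp\mu$. There are $k$-stable measures $\nu_i$ and $\frac1i$-chains from $\supp\nu_i$ to $p$. By chain transitivity, such chains can start at any point of $\supp\nu_i$. Pass to a subsequence with $\nu_i\to\bar\nu$. Then $\int\psi_N\,d\bar\nu\le0$ for all $N$, so $\bar\nu$ has a $k$-stable ergodic component $\nu$ with $\supp\nu\subset\supp\bar\nu$. Any $q\in\supp\nu$ is a limit of points of $\supp\nu_i$. Hence $q\rightsquigarrow p$, contrary to Theorem~\ref{t:nochain}.

Take $\Omega=\Omega_\delta$ for such a $\delta$. Then (i) follows from Lemma~\ref{l:erg}. The set $K^u$ is compact because $\Omega$ is $1$-trapping, and it is invariant because $TK=K$. All its ergodic measures are $k$-unstable. So each invariant measure on $K^u$ has $\int\psi_N>0$ for some $N$. By weak compactness, finitely many values of $N$ suffice. By superadditivity, their product works for all the measures at once, and the integrals have a positive minimum. Lemma~\ref{l:erg} now gives (ii).

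Finally, a chain transitive set that meets $\Omega$ lies in $\Omega$ by Lemma~\ref{l:trap}(i), and hence in $K^s$. One that misses $\Omega$ lies in $K^u$.
\end{proof}

Let $\Lambda$ and $\Lambda'$ be the closures of the unions of all chain transitive subsets of $K^s$ and of $K^u$, respectively. They are compact and invariant. Every point of $\Lambda$ lies on arbitrarily fine closed chains in $\Lambda$. Repeating two closed chains until their lengths agree shows that the same is true for $T\times T$ on $\Lambda\times\Lambda$. Likewise it is true on $\Lambda'\times\Lambda'$. So Lemma~\ref{l:trap}(ii) applies on both products.

\begin{theorem}\label{t:order}
{\rm(i)} $T|_\Lambda$ is a homeomorphism. For $x,y\in\Lambda$ we have $x\sim y\Leftrightarrow Tx\sim Ty$, and $x-y\in C\setminus\{0\}$ implies $x-y\in\Int C$. The set $\Lambda$ is a disjoint union of finitely many ordered compact sets $\Lambda_i$, permuted by $T$.

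{\rm(ii)} $\Lambda'$ is a disjoint union of finitely many unordered compact sets $\Lambda'_i$, permuted by $T$.
\end{theorem}
\begin{proof}
(i) By Theorem~\ref{t:pair}(i) and Lemma~\ref{l:contr}, there is $\delta_1>0$ such that, for $x,y\in K^s$,
\begin{equation}\label{e:squeeze}
\norm{x-y}\le\delta_1,\ \ x_n-y_n\notin\Int C\quad\Longrightarrow\quad\norm{x_n-y_n}\le Me^{-cn}\norm{x-y}.
\end{equation}
Together with (H1), this shows that
\[
G=\{(x,y)\in\Lambda\times\Lambda: x\sim y\ \text{ or }\ \norm{x-y}\le\delta_1\}
\]
is $n$-trapping for a large $n$. By Lemma~\ref{l:trap}(ii), $G$ is open and closed, and $(x,y)\in G\Leftrightarrow(x_n,y_n)\in G$.

Suppose that $(x,y)\in G$ and $x\not\sim y$, and choose backward orbits in $\Lambda$. The pairs $(x_{-jn},y_{-jn})$ are unordered and belong to $G$, so their distances are at most $\delta_1$. Letting $j\to\infty$ in \eqref{e:squeeze} gives $x=y$, a contradiction. Thus $G$ is exactly the relation $\sim$ on $\Lambda$.

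If $Tx\sim Ty$, then $x_n\sim y_n$, and hence $x\sim y$. In particular $Tx=Ty$ implies $x\sim y$, and then $x=y$ by (H1). Distinct ordered points of $\Lambda$ have distinct ordered preimages, so their difference lies in $\Int C$. Lemma~\ref{l:part} gives the partition.

(ii) By Theorem~\ref{t:pair}(ii) and Lemma~\ref{l:sep}, there is $\delta_2>0$ such that distinct ordered points $x,y\in K^u$ satisfy $x_n-y_n\in Y(\delta_2)$ for all large $n$. The threshold for $n$ depends only on a lower bound for $\norm{x-y}$. Hence
\[
G'=\{(x,y)\in\Lambda'\times\Lambda': x\sim y\ \text{ and }\ \norm{x-y}\ge\delta_2/2\}
\]
is $n$-trapping for a large $n$. Moreover, every ordered pair of distinct points of $\Lambda'$ enters $G'$ at some multiple of $n$. By Lemma~\ref{l:trap}(ii), $G'$ is open and closed and consists of all such pairs. As in (i), $(x,y)\in G'\Leftrightarrow(Tx,Ty)\in G'$. Apply Lemma~\ref{l:part}.
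\end{proof}

\section{Invariant Manifolds and Exponential Tracking}

We first control the directions of secants.

\begin{lemma}\label{l:secant}
Consider all pairs of backward orbits in $K^s$ with $x_j\sim y_j$ for every $j\le0$ and $x_0\ne y_0$. The vectors $(x_0-y_0)/\norm{x_0-y_0}$ lie in one compact set $\Theta\subset C\setminus\{0\}$.
\end{lemma}
\begin{proof}
Put $v_j=x_j-y_j$. Suppose that $\norm{v_j}>\delta_0$ for some $j\le0$, and take the last such $j$. If $j=0$, then $v_0$ lies in a fixed compact subset of $C\setminus\{0\}$. If $j<0$, the same is true of $v_{j+1}$, and Proposition~\ref{p:lin}(ii) applies.

Otherwise $v_0=Pv_{-n}$ for every $n$, where $P$ is a product of $n$ operators from $\LL$. Write $v_{-n}=w+h$ with $w=(P^*\Pi)v_{-n}$. Then $Ph\in H$, so $\norm{Ph}\le Me^{-cn}$ by Lemma~\ref{l:block}(ii) and Theorem~\ref{t:pair}(i). Hence $v_0$ is a limit of vectors $Pw$ with $w\in W$. Apply Proposition~\ref{p:lin}(ii) to the unit sphere of $W$.
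\end{proof}

\begin{lemma}\label{l:tangent}
There is a continuous family of linear maps $\sigma(x):W\to H$, $x\in\Lambda$, whose graphs $E_x$ lie in $C$ and satisfy $DT(x)E_x=E_{Tx}$. Uniformly for $x,y$ in the same $\Lambda_i$,
\begin{equation}\label{e:whitney}
(I-\Pi-\sigma(x)\Pi)(x-y)=o(\norm{\Pi(x-y)})\qquad\text{as }\norm{x-y}\to0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $P$ be a product of $n$ operators from $\LL$. The space $PW$ is the graph of $\sigma_P=(I-\Pi)P(\Pi P|_W)^{-1}$. For $v\in X$ and $h=v-(P^*\Pi)v$, we have $(I-\Pi-\sigma_P\Pi)Pv=Ph\in H$. If the direction of $v$ lies in a given compact subset of $C\setminus\{0\}$, parts (iii) and (i) of Proposition~\ref{p:lin} therefore give
\begin{equation}\label{e:slope}
\norm{(I-\Pi-\sigma_P\Pi)Pv}\le M\theta^n\norm{\Pi Pv}.
\end{equation}
By part (ii), this applies with a uniform constant to $v\in P'W$, for any other product $P'$. So $\norm{\sigma_{PP'}-\sigma_P}\le M\theta^n$. Hence
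\[
\sigma(x)=\lim_{n\to\infty}\sigma_{DT^n(x_{-n})}
\]
exists uniformly on $\Lambda$ and is continuous. Its graph lies in the closed set $C$. Passing to the limit gives $DT(x)E_x\subset E_{Tx}$, and equality holds because $DT(x)$ kills no nonzero vector of $C$.

For \eqref{e:whitney}, fix $n$ and let $x\ne y$ lie in the same $\Lambda_i$. By Theorem~\ref{t:order}(i), their backward orbits are ordered, so the direction of $v=x_{-n}-y_{-n}$ lies in $\Theta$. For $x,y$ close we have $x-y=Pv$, where $P-DT^n(x_{-n})\to0$ uniformly as $\norm{x-y}\to0$. By \eqref{e:slope}, the left side of \eqref{e:whitney} has norm at most $(M\theta^n+o(1))\norm{\Pi(x-y)}$. Since $n$ is arbitrary, \eqref{e:whitney} follows.
\end{proof}

\begin{theorem}\label{t:manifold}
If $\Lambda\ne\emptyset$, there is an embedded $k$-dimensional $C^1$ manifold $\M\supset\Lambda$ such that $T$ restricts to a diffeomorphism between two neighborhoods of $\Lambda$ in $\M$. Every $x\in\B(\Lambda)$ is tracked as in Theorem {\rm A(iii)}.
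\end{theorem}
\begin{proof}
\emph{Step 1. Coordinates.}
The projection $\Pi$ is injective on each ordered set $\Lambda_i$. Take one copy of $W$ for each $i$, and let $\widehat W$ be their disjoint union. Let $D\subset\widehat W$ be the union of the sets $\Pi\Lambda_i$, each placed in its own copy.

Whitney's theorem \cite[3.1.14]{Fe} states that a Banach-valued function on a compact subset of $\RR^k$ has a $C^1$ extension with a prescribed continuous derivative on that set, provided the first-order Taylor remainders are uniformly of small order. By \eqref{e:whitney}, there is thus a $C^1$ map $g_0:\widehat W\to H$ with $u+g_0(u)=x$ and $Dg_0(u)=\sigma(x)$ whenever $u\in D$ corresponds to $x\in\Lambda$. The map $(u,h)\mapsto u+g_0(u)+h$ is a diffeomorphism from a neighborhood of $D\times\{0\}$ in $\widehat W\times H$ onto a neighborhood of $\Lambda$. In these coordinates write
\[
T(u,h)=(F(u,h),G(u,h)),\qquad F_0=F(\cdot,0).
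\]
On $D\times\{0\}$ we have $G=0$ and $G_u=0$, and $A=F_u$ is invertible. Put $J=G_h$ there. Since $F_0$ maps $D$ bijectively to itself, it is a diffeomorphism between two neighborhoods of $D$.

Let $A^n(u)$ and $J^n(u)$ be the products along the $F_0$-orbit of $u\in D$. We claim that
\begin{equation}\label{e:dom}
\norm{J^n(u)}\le Me^{-cn},\qquad\norm{J^n(u)}\,\norm{A^n(u)^{-1}}\le M\theta^n .
\end{equation}
Let $P=DT^n(x)$. The unit vectors of all the spaces $E_x$ form a compact subset of $C\setminus\{0\}$. By Proposition~\ref{p:lin}(i), $\norm{A^n(u)^{-1}}\le M/\alpha(P)$, and $P^*\Pi$ maps $E_x$ onto $W$ with uniformly bounded inverse. So any $h\in H$ can be written as $e+h'$, with $e\in E_x$, $Ph'\in H$ and $\norm{h'}\le M\norm h$. Then $J^n(u)h=Ph'$. Now \eqref{e:dom} follows from Lemma~\ref{l:block}(ii), Theorem~\ref{t:pair}(i) and Proposition~\ref{p:lin}(iii).

Fix $\varrho$ with $\max\{\theta,e^{-c}\}<\varrho<1$. For $u\in D$, $h\in H$ and a linear map $\tau:W\to H$, put
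\[
|h|_u=\sum_{n\ge0}\varrho^{-n}\norm{J^n(u)h},\qquad
|\tau|_u=\sum_{n\ge0}\varrho^{-n}\norm{J^n(u)\,\tau\,A^n(u)^{-1}} .
\]
These norms are uniformly equivalent to the original ones and depend continuously on $u$. The maps $h\mapsto Jh$ and $\tau\mapsto J\tau A^{-1}$ contract them by the factor $\varrho$, from $u$ to $F_0(u)$. For $u\notin D$, use the norms of a chosen nearest point of $D$.

\smallskip
\emph{Step 2. Graph transform.}
We choose $\ell>0$ small, and then $\eps>0$ small. Constants in $O(\cdot)$ are independent of both, and $o(\cdot)$ refers to $\eps\to0$. Let $D_\eps$ be the open $\eps$-neighborhood of $D$. Take a $C^1$ function $\zeta:\widehat W\to[0,1]$, supported in $D_\eps$ and equal to $1$ near $D$, with $D\zeta=O(1/\eps)$. Let $\G$ be the set of $C^1$ maps $g:\widehat W\to H$ that vanish outside $D_\eps$ and satisfy
\[
g=0\text{ and }Dg=0\text{ on }D,\qquad |g(u)|_u\le\ell^2\eps,\qquad|Dg(u)|_u\le\ell .
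\]
For $g\in\G$, put $F_g(u)=F(u,g(u))$. The map $F_0^{-1}F_g$ is the identity outside $D_\eps$, and its derivative is $I+O(\ell)+o(1)$. It therefore extends to a diffeomorphism of $\widehat W$. So each $u\in D_\eps$ has a unique preimage $u'=F_g^{-1}(u)$ near $D$, and $\dist(u',D)=O(\eps)$. Define
\[
\hat g(u)=G(u',g(u')),\qquad \Gamma g=\zeta\hat g ,
\]
with $\Gamma g=0$ outside $D_\eps$. Evaluate $J$ and $A$ at the chosen point of $D$ nearest to $u'$, and put $\tau=Dg(u')$. Then
\begin{align}
\hat g(u)&=Jg(u')+o(\eps),\notag\\
D\hat g(u)&=(G_u+G_h\tau)(F_u+F_h\tau)^{-1}=J\tau A^{-1}+O(\ell^2)+o(1),\label{e:der}
\end{align}
where the partial derivatives are taken at $(u',g(u'))$. By continuity of the norms, $J$ and $\tau\mapsto J\tau A^{-1}$ contract by $\varrho+o(1)$ from $u'$ to $u$. The term of $D(\Gamma g)$ containing $D\zeta$ is $O(\ell^2)+o(1)$. Hence
\[
|\Gamma g(u)|_u\le\varrho\ell^2\eps+o(\eps),\qquad|D(\Gamma g)(u)|_u\le\varrho\ell+O(\ell^2)+o(1).
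\]
Also $\Gamma g$ and its derivative vanish on $D$. Thus $\Gamma\G\subset\G$.

For $g_1,g_2\in\G$, the two preimages $u_1,u_2$ of $u$ satisfy $u_1-u_2=O(\norm{g_1-g_2}_\infty)$. The map $G(\cdot,g_2(\cdot))$ has derivative $O(\ell)+o(1)$ within distance $O(\eps)$ of $D$. Therefore
\[
\hat g_1(u)-\hat g_2(u)=J(g_1-g_2)(u_1)+(O(\ell)+o(1))\norm{g_1-g_2}_\infty .
\]
So $\Gamma$ is a contraction for the norm $\sup_u|g(u)|_u$. It extends by the same formula to the uniform closure of $\G$, and has a fixed point $g$ there.

To prove that $g$ is $C^1$, replace $Dg$ in the formula for $D(\Gamma g)$ by an arbitrary continuous field $\tau$ that vanishes outside $D_\eps$ and has $|\tau(u)|_u\le\ell$. The estimates above show that the result is again such a field. Changing $\tau(u')$ by $\Delta$ changes the middle expression in \eqref{e:der} by $J\Delta A^{-1}+(O(\ell)+o(1))\norm\Delta$. So the new field depends on $\tau$ by a uniform contraction. For fixed $\tau$ it depends continuously on $g$, since $\overline{D_\eps}$ is compact. The fiber contraction theorem \cite{HPu} states that a skew product of this kind over a contraction has a globally attracting fixed point. Hence the iterates $\Gamma^n0$ converge together with their derivatives, and $g\in\G$.

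Let $\M$ be the graph of $g$ over $D_\eps$, transported to $X$. Near $D$ we have $\zeta=1$, and so $G(u,g(u))=g(F_g(u))$. Thus $T$ acts on $\M$ near $\Lambda$ as the diffeomorphism $F_g$.

\smallskip
\emph{Step 3. Tracking.}
Replace the coordinate $h$ by $h-g(u)$, keeping the notation $F,G,F_0$. This does not change $A$ or $J$ on $D$. Now $\M=\{h=0\}$, and $G(u,0)=0$ near $D$. For $x\in\B(\Lambda)$ and large $n$, the coordinates $(u_n,h_n)$ of $x_n$ satisfy
\[
h_{n+1}=J_nh_n,\qquad u_{n+1}=F_0(u_n)+e_n,\qquad\norm{e_n}\le M\norm{h_n},
\]
where $J_n=\int_0^1G_h(u_n,th_n)\,dt$. By \eqref{e:dom}, there is $m$ such that $\norm{J^m}\le\frac14$ and $\norm{J^m}\norm{(A^m)^{-1}}\le\frac14$ on $D$. By continuity, applied to blocks of length $m$, there are $n_0$, $\delta>0$ and $M$ such that, for $j\ge n\ge n_0$,
\begin{equation}\label{e:near}
\norm{J_{j-1}\cdots J_n}\le M2^{-(j-n)/m},\qquad
\norm{B_n\cdots B_j}\,\norm{J_{j-1}\cdots J_n}\le M2^{-(j-n)/m}.
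\end{equation}
Here each $B_i$ is any average of $DF_0^{-1}$ over points within distance $\delta$ of $u_{i+1}$. In particular $\norm{h_n}\le M_x2^{-n/m}$.

For $n_1>n_0$, put $u'_{n_1}=u_{n_1}$ and $u'_n=F_0^{-1}(u'_{n+1})$, and let $\xi_n=u'_n-u_n$. As long as $\xi_{n+1}$ and $e_n$ have norm less than $\delta$, the mean value formula gives $\xi_n=B_n(\xi_{n+1}+e_n)$ with $B_n$ as above. Then \eqref{e:near} yields
\[
\norm{\xi_n}=\Big\lVert\sum_{j=n}^{n_1-1}B_n\cdots B_je_j\Big\rVert\le M'\norm{h_n},
\]
where $M'$ is independent of $n$ and $n_1$. Enlarge $n_0$ so that $M'\norm{h_n}<\delta$ and $\norm{e_n}<\delta$ for $n\ge n_0$. By downward induction, $u'_n$ is defined and the estimate holds for all $n_0\le n\le n_1$. Let $n_1\to\infty$ along a diagonal subsequence. The limit is an orbit $(u'_n,0)$, $n\ge n_0$, in $\M$, whose distance from $x_n$ is at most $M_x2^{-n/m}$.
\end{proof}

\section{Generic Behavior}

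Choose $m\ge1$ such that $T^m$ fixes every piece $\Lambda_i$ and $\Lambda'_i$ of Theorem~\ref{t:order}.

\begin{proof}[Proof of Theorem A]
For $x\in\B(K)$, the set $\omega(x)$ is chain transitive. By Theorem~\ref{t:pair}(iii) it lies in $\Lambda$ or in $\Lambda'$. Put $S=\B(\Lambda')$. Theorems~\ref{t:order} and~\ref{t:manifold} give (ii) and (iii).

The set $S$ is the union of the finitely many sets
\[
S^i=\{x\in S:\dist(x_{mn},\Lambda'_i)\to0\}.
\]
Suppose that $x,y\in S^i$ are distinct and ordered. Every limit point of $(x_{mn},y_{mn})$ is an ordered pair in the unordered set $\Lambda_i'$, so it lies on the diagonal. Hence $\norm{x_n-y_n}\to0$. Apply Lemma~\ref{l:block}(i) to the compact set $K\cup O(x)\cup O(y)$, with $\chi$ from Theorem~\ref{t:pair}(ii). For a large fixed $j$, Proposition~\ref{p:lin}(i) with $Y=\{x_j-y_j\}$ then gives
\[
\norm{x_{j+n}-y_{j+n}}\ge c\,e^{S_n\chi(x_j)}\to\infty ,
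\]
a contradiction. So $S^i$ is unordered.

By \eqref{e:eta}, $\eta\norm{\Pi(x-y)}\le\norm{(I-\Pi)(x-y)}$ for $x,y\in S^i$. Thus $S^i$ is the graph of a Lipschitz map from a subset of $H$ to $W$. Extending each of its $k$ coordinates to a Lipschitz function on $H$ proves (i).
\end{proof}

\begin{proof}[Proof of Theorem B]
Uniform attraction and invariance imply that $K$ is Lyapunov stable. So, along an orbit starting sufficiently near $K^s$, nearest points of $K$ form an arbitrarily fine chain starting in $K^s$. By Lemma~\ref{l:trap}(i), this chain stays in $\Omega$. For fixed $j$, its points of index at least $j$ are then close to $T^j\Omega$, and its earlier points are close to $K^s$. Since $T^j\Omega$ decreases to $K^s$, it follows that $K^s$ is Lyapunov stable. The limit set of a point near $K^s$ therefore misses $K^u$, and so lies in $K^s$. Hence $K^s$ is asymptotically stable. Its basin is open and equals $\U\setminus S$.

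Each $x\in K^s$ has a backward orbit in $K^s$, whose limit set lies in $\Lambda$. Let $K^s_i$ be the set of points having such an orbit with $\dist(x_{-mn},\Lambda_i)\to0$. These sets cover $K^s$. We claim that two such orbits with the same $i$ satisfy $x_j\sim y_j$ for all $j\le0$.

If not, they are unordered at some time $j$ and at all earlier times. A limit point of $(x_{-mn},y_{-mn})$ is then a pair in $\Lambda_i$ whose difference is not in $\Int C$. By Theorem~\ref{t:order}(i) it lies on the diagonal. So $\norm{x_{-mn}-y_{-mn}}\to0$, and \eqref{e:squeeze} gives $x_j=y_j$, a contradiction.

Thus $K_i^s$ is ordered, and Lemma~\ref{l:secant} applies to all its pairs of distinct points. Since $\Pi$ does not vanish on the compact set $\Theta$, we get $\norm{x-y}\le M\norm{\Pi(x-y)}$ on $K^s_i$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take the chain transitive set as $K$. By Theorem~\ref{t:pair}(iii), $K=\Lambda$ or $K=\Lambda'$, so Theorem~\ref{t:order} applies. The union of one cycle of pieces is $1$-trapping, and hence equals $K$ by Lemma~\ref{l:trap}(i).
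\end{proof}

\begin{cor}\label{c:flow}
Let $\Phi_t$ be a continuous semiflow on $\U$ whose time-one map satisfies {\rm(H1)} and {\rm(H2)}. Let $K$ be compact with $\Phi_tK=K$ for all $t\ge0$. For $x\in\B(K)\setminus S$, the limit set $\omega_\Phi(x)$ is an ordered subset of $\M$. In particular, the orbit of $x$ is pseudo-ordered or converges to an equilibrium.
\end{cor}
\begin{proof}
The set $\omega_\Phi(x)=\bigcup_{0\le t\le1}\omega(\Phi_tx)$ is connected, lies in $\Lambda\cup\Lambda'$, and meets $\Lambda$. So it lies in one piece $\Lambda_i$. If it contains two points, their difference is in $\Int C$, and the same holds for two nearby points of the orbit.
\end{proof}

For an open set $\mathcal D\subset\RR^n$ with bounded orbit, take $K=\bigcap_{s\ge0}\overline{\bigcup_{t\ge s}\Phi_t\mathcal D}$. Then $\mathcal D\subset\B(K)$, and Corollary~\ref{c:flow} contains the Generic Dynamics Theorem of \cite{FWW2}. For semiflows, the local invariance of $\M$ is asserted only under the time-one map.

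\begin{rem}
Let $X_+$ be a solid convex order cone, $C=X_+\cup(-X_+)$, and $\U$ convex. Suppose $T$ is $C^1$, with compact derivatives that map $X_+\setminus\{0\}$ into $\Int X_+$. Averaging $DT$ along segments gives (H1) and (H2). For $H$ one can take the kernel of $f\circ DT(x)$, for any point $x$ and any nonzero positive functional $f$. Limit sets of such maps are unordered \cite{HS}, so $\omega(x)$ meets each $\Lambda_i$ in at most one point. Theorem A thus gives convergence to cycles of bounded period outside finitely many Lipschitz hypersurfaces. This recovers the generic convergence and the bound on periods of \cite{PT,HP,WY}.
\end{rem}

\begin{rem}\label{r:sharp}
Take $X=\RR^k\times\RR^d$ and $C=\{(u,h):\norm h\le\norm u\}$. If $f$ is a diffeomorphism of $\RR^k$ with Lipschitz inverse, then $T(u,h)=(f(u),\eps h)$ satisfies (H1) and (H2) for small $\eps$. So the dynamics of any such $f$ occurs as the reduced dynamics.

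If $g$ is any Lipschitz $C^1$ map of $\RR^d$, then $T(u,h)=(bu,g(h))$ satisfies (H1) and (H2) for large $b$. The subspace $\{u=0\}$, of codimension $k$, carries the dynamics of $g$. Choose $g$ with a transitive attractor $K_0$ of dimension greater than $k$, such that an open set of points have orbits accumulating on all of $K_0$. For $K=\{0\}\times K_0$, an open subset of $\{u=0\}$ must then lie in $S$. So the codimension in Theorem A cannot be increased.
\end{rem}

\section{Applications to periodically forced systems}

Consider
\begin{equation}\label{e:ode}
\dot x=f(t,x),\qquad x\in\RR^n,
\end{equation}
where $f$ and $D_xf$ are continuous and $1$-periodic in $t$. Assume that all solutions exist for positive time and eventually remain in one bounded set. The period map $T$ then has a global attractor \cite{Ha}. Let $\Sigma$ be a nonsingular symmetric matrix with exactly $k$ negative eigenvalues, $1\le k<n$. The following is the periodic form of the condition used in \cite{San,FWW2}.

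\begin{cor}
Suppose that for a continuous real function $\lambda(t,x)$, of arbitrary sign, the matrices
\[
\Sigma D_xf+(D_xf)^{\mathsf T}\Sigma+\lambda\Sigma
\]
are negative definite. Then Theorems {\rm A} and {\rm B} apply to the period map of \eqref{e:ode}. In particular, outside finitely many Lipschitz graphs of dimension $n-k$, every solution approaches exponentially a solution whose values at large integer times lie on one $k$-dimensional $C^1$ manifold.
\end{cor}
\begin{proof}
Take $C=\{v:v^{\mathsf T}\Sigma v\le0\}$, and let $W$ and $H$ be the negative and positive spectral subspaces of $\Sigma$. The difference of two solutions solves $\dot v=B(t)v$, where $B(t)$ is the average of $D_xf$ over the segment joining them. This matrix satisfies the same inequality, with the corresponding average $\bar\lambda(t)$. So $e^{\int_0^t\bar\lambda}\,v^{\mathsf T}\Sigma v$ strictly decreases along every nonzero solution of the linear equation. Its time-one operator $L(x,y)$ is therefore strongly positive, which gives (H1) and (H2).
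\end{proof}

For $k=2$, the typical long-time behavior of such a forced system is thus that of a surface diffeomorphism. This is the counterpart, under periodic forcing, of the generic Poincar\'e--Bendixson theorem of \cite{FWW2}.

Finally, let $X$ be a Hilbert space, and let $\mathcal A$ be a positive self-adjoint operator with compact resolvent and eigenvalues $\beta_1\le\beta_2\le\cdots$. Consider
\begin{equation}\label{e:pde}
\dot u=-\mathcal Au+f(t,u),
\end{equation}
where $f$ and $D_uf$ are bounded, continuous and $1$-periodic in $t$. The period map is compact and has a bounded absorbing set, so it has a global attractor \cite{Ha}.

\begin{cor}
Suppose that $\norm{D_uf(t,u)-a(t,u)I}\le b<\frac12(\beta_{k+1}-\beta_k)$ for some continuous real function $a$. Then Theorems {\rm A} and {\rm B} apply to the period map of \eqref{e:pde}.
\end{cor}
\begin{proof}
Let $W$ be spanned by the first $k$ eigenvectors, and let $H=W^\perp$. Put $V(v)=\norm{(I-\Pi)v}^2-\norm{\Pi v}^2$ and $C=\{V\le0\}$. Let $L(x,y)$ be the time-one operator of the linear equation obtained by averaging $D_uf$ between two solutions. By variation of constants and Gronwall's inequality, it is compact and depends norm-continuously on $(x,y)$. If $\bar a$ is the corresponding average of $a$, solutions of that equation satisfy
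\[
\tfrac12\dot V\le\Big(\bar a-\frac{\beta_k+\beta_{k+1}}2\Big)V-\Big(\frac{\beta_{k+1}-\beta_k}2-b\Big)\norm v^2 .
\]
So $L(x,y)$ is strongly positive.
\end{proof}

\begin{rem}
The size of $a$ is not restricted, so squeezing can fail. For example, let $f(u)=a(\norm u^2)u$, where $a$ is smooth, has compact support, and satisfies $2s|a'(s)|\le b$. Since $\int ds/s$ diverges, $a(0)$ can be as large as we please. The unstable manifold of the origin, and with it the global attractor, then has dimension greater than $k$, and no $k$-dimensional inertial manifold exists. Nevertheless, all orbits outside finitely many graphs of codimension $k$ are tracked on a $k$-dimensional manifold. This remains true after adding any continuous periodic forcing term.
\end{rem}

\end{document}
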